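\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\MC}{\operatorname{MaxCut}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\sgn}{\operatorname{sign}}

\title{The Zero-Rate Threshold for Binary Codes\\with One Round of Feedback Is $7/23$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study binary codes for adversarial bit flips in which the sender is told, once during the transmission, what the receiver has seen so far. The largest fraction of errors correctable at positive rate is $1/4$ without feedback and $1/3$ with unlimited feedback. For one round, Braverman, Efremenko, Kol, Saxena and Zhang proved an upper bound of $7/23$. They showed that this bound is tight if and only if every graph with non-negative edge weights of total $1$ satisfies
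\[
\MC\ \ge\ \frac23-\frac{16}{15}\,\E_S\big[\min\{\wt(S),\wt(\overline S)\}\big],
\]
where $S$ is a uniformly random set of vertices and $\wt(S)$ is the weight of the edges inside $S$. They conjectured this inequality.

We prove the conjecture. Hence the zero-rate threshold with one round of feedback is exactly $7/23$. We also find the threshold for every feedback time $\alpha n$ with $8/23\le\alpha<1$, where $n$ is the blocklength: it equals $1/3-\alpha/12$.

The proof rests on a statement about Boolean functions: the vector of degree-one Fourier coefficients of any such function is weakly majorized by a mixture of four explicit vectors, each of which comes with an explicit random cut.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Alice wants to send a message to Bob using $n$ bits, of which an adversary may flip any $pn$. For which $p$ can the number of messages be exponential in $n$? The supremum of such $p$ is the \emph{zero-rate threshold} of the channel, and Plotkin's bound~\cite{Plo60} shows that it equals $1/4$.

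The answer changes if Alice can see what Bob receives. Berlekamp~\cite{Ber64} proved that noiseless feedback after every bit raises the threshold to $1/3$. So much feedback is often impractical, since Alice must wait for a reply after each symbol. One therefore asks how much of the gain survives when feedback comes in a few rounds. The first case is a single round. Alice sends a block, learns the corrupted block that arrived, and then sends a second block.

\paragraph{A conjecture on maximum cuts}
Braverman, Efremenko, Kol, Saxena and Zhang~\cite{BEKSZ25} studied the tradeoff between rounds and resilience. For erasures they determined it completely. For bit flips they proved that one round cannot give a threshold above $7/23\approx0.304$, and they showed that the tightness of this bound is equivalent to the following statement about graphs.

Let $G$ be a graph on a finite vertex set $V$ with non-negative edge weights. For $S\subseteq V$, let $\wt(S)$ be the total weight of the edges with both ends in $S$, and put $\overline S=V\setminus S$. Let $\MC(G)$ be the largest total weight of the edges between a set and its complement.

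\begin{conjecture}[\cite{BEKSZ25}]
\label{conj:main}
If $\wt(V)=1$ and $S\subseteq V$ is uniformly random, then
\begin{equation}
\label{eq:conj}
\MC(G)\ \ge\ \frac23-\frac{16}{15}\,\E\big[\min\{\wt(S),\wt(\overline S)\}\big].
\end{equation}
\end{conjecture}

There is little room in \eqref{eq:conj}. Equality holds for the complete graphs $K_3$ and $K_5$ with uniform weights, and for $K_7$ the two sides differ by less than one percent. Any proof must therefore be exact on two different graphs, and nearly exact on a third.

We obtain the following results.
\begin{itemize}
\item Conjecture~\ref{conj:main} is true (Theorem~\ref{thm:cut}).
\item For every $p<7/23$ there are codes of positive rate with one round of feedback that correct $pn$ errors. Together with the upper bound of~\cite{BEKSZ25}, this shows that the zero-rate threshold is $7/23$ (Corollary~\ref{cor:threshold}).
\item If the feedback comes after a fraction $\alpha\in[8/23,1)$ of the transmission, the threshold is $1/3-\alpha/12$. The value $7/23$ is reached only at $\alpha=8/23$.
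\end{itemize}

\subsection{Our techniques}

\paragraph{Weighted plurality}
Our starting point is the treatment of zero-rate list-decoding by Resch, Yuan and Zhang~\cite{RYZ22}, which builds on work of Blinovsky~\cite{Bli86}. In that treatment, the threshold is read off from the expected plurality of independent uniform symbols, and the optimization behind it is carried out in the majorization order. We use both ideas, in a setting where the codewords of a list no longer play symmetric roles.

After the first block, different messages have been charged different numbers of errors. If the first block is a random code, the adversary's choices on a list of $L$ codewords are described by a function $g\colon\{\pm1\}^L\to[-1,1]$. The correlation of the received word with the $i$-th codeword is the Fourier coefficient $\E[g(\eps)\eps_i]$. The adversary's best choice against a weighting $\omega$ of the list is a weighted plurality vote, whose value is $\E|\sum_i\omega_i\eps_i|$.

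\paragraph{Admissible vectors}
The second block must separate two messages by more when they have been charged less. We call a vector of first-block correlations \emph{admissible} if some random cut separates every pair by the required amount. The requirement for a pair depends linearly on the sum of its two correlations. As a consequence, the admissible vectors form a convex set that is invariant under permutations and closed downwards. Such a set is closed under weak majorization. So to prove that a vector is admissible, it is enough to compare its sorted partial sums with those of a known admissible vector.

\paragraph{Four profiles}
We construct four admissible vectors, which we call profiles. Each has a few large entries, a middle block, and a constant tail. Two of them are designed to be exact for majority on three and on five variables, which correspond to $K_3$ and $K_5$. The other two handle functions with one dominant variable. The tail matters: it lets a single profile dominate functions with arbitrarily many variables.

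\paragraph{Choosing the mixture}
Given $g$, we mix the profiles with weights that depend only on the two largest Fourier coefficients of $g$. Comparing partial sums then needs only weighted plurality votes in which at most two voters have extra weight. These are expectations for a simple random walk. We bound them by computing a few initial values and using the monotonicity of their increments.

\subsection{Discussion on related work}

\paragraph{Limited feedback}
The one-round problem, the bound $7/23$, Conjecture~\ref{conj:main} and its equivalence with the coding question are all due to~\cite{BEKSZ25}. So is the outline of the protocol: a random-like first block, followed by a second code whose distances are adapted to the received word. Our contribution is Theorem~\ref{thm:admissible}, which supplies the second code unconditionally. We know of no earlier proof of the conjecture. We include proofs of the protocol and of the converse so that the determination of the threshold can be checked in one place.

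Haeupler, Kamath and Velingker~\cite{HKV15} considered channels with a limited fraction of feedback bits. Gupta, Guruswami and Zhang~\cite{GGZ23} showed that Berlekamp's $1/3$ can be approached with logarithmically many feedback bits, sent in a number of rounds that depends on the gap to $1/3$. For the Z-channel, Lebedev, Lebedev and Polyanskii~\cite{LLP22} used zero-rate list-decoding to analyze two-stage codes.

\paragraph{Cuts and Chow parameters}
The complete graphs of odd order are also the extremal graphs in Edwards' lower bound on the maximum cut~\cite{Edw73}. The degree-one Fourier coefficients of a Boolean function are known as its Chow parameters~\cite{Cho61}. We use no results about either topic. The facts about majorization that we need are classical~\cite{MOA11}, and we prove them where they are used.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and definitions, and Section~\ref{sec:results} states the results. Sections~\ref{sec:profiles} to~\ref{sec:major} prove the main technical theorem. Section~\ref{sec:cut} deduces the conjecture. Sections~\ref{sec:protocol} and~\ref{sec:converse} give the protocol and the converse, and Section~\ref{sec:conclusion} concludes.

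\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write bits as $\pm1$ and let $\dH$ denote Hamming distance. The symbols $\eps_1,\eps_2,\dots$ denote independent uniform signs, and $S_n=\eps_1+\dots+\eps_n$. For a real vector $\omega$ put
\[
K(\omega)=\E\Big|\sum_i\omega_i\eps_i\Big|.
\]
For $c\in\R$ and an integer $x$ put
\[
m_n(c)=\E|c+S_n|,\qquad b_n(x)=\Pr[S_n=x].
\]
Throughout the paper,
\[
\rho(u,v)=\frac{6-u-v}{30},\qquad \tau=\frac{49}{50}.
\]

\subsection{Basic definitions}

\subsubsection{Codes with one round of feedback}

\begin{definition}[One-round code]
Let $n=n_1+n_2$. A \emph{one-round code} with $M$ messages and block lengths $(n_1,n_2)$ consists of words
\[
\mathbf x_s\in\{\pm1\}^{n_1},\qquad \mathbf z_s(\mathbf y)\in\{\pm1\}^{n_2}\qquad\big(s\in[M],\ \mathbf y\in\{\pm1\}^{n_1}\big).
\]
To send $s$, Alice transmits $\mathbf x_s$, learns the received word $\mathbf y$, and transmits $\mathbf z_s(\mathbf y)$. The code is \emph{$p$-resilient} if for every $(\mathbf y,\mathbf y')\in\{\pm1\}^{n_1}\times\{\pm1\}^{n_2}$ at most one message $s$ satisfies
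\[
\dH(\mathbf x_s,\mathbf y)+\dH(\mathbf z_s(\mathbf y),\mathbf y')\le pn.
\]
\end{definition}

\begin{definition}[Zero-rate threshold]
The threshold $p_*$ is the supremum of those $p$ for which there are $R>0$ and $p$-resilient one-round codes with at least $2^{Rn}$ messages, for infinitely many $n$. The threshold $p_*(\alpha)$ is defined in the same way under the restriction $n_1=\lceil\alpha n\rceil$.
\end{definition}

\subsubsection{Chow vectors and admissibility}

\begin{definition}[Chow vector]
The \emph{Chow vector} of a function $g\colon\{\pm1\}^L\to[-1,1]$ is the vector $\mathbf a\in\R^L$ with
\[
a_i=16\,\E\big[g(\eps_1,\dots,\eps_L)\,\eps_i\big].
\]
\end{definition}

The factor $16$ only serves to keep later numbers simple. Since $|g|\le1$, every Chow vector satisfies
\begin{equation}
\label{eq:dual}
\sum_i\omega_ia_i\le16K(\omega)\qquad\text{for all }\omega\in\R^L.
\end{equation}

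\begin{definition}[Admissibility]
\label{def:adm}
A vector $\mathbf p\in\R^L$ is \emph{admissible} if there is a random pair $(\xi,\theta)\in\{\pm1\}^L\times[-1,1]$ such that
\[
\E[\xi_i\xi_j]\le\rho(p_i,p_j)\quad(i\ne j),\qquad
\E[\xi_i\theta]\le\rho(p_i,\tau),\qquad
\E[\theta^2]\le\rho(\tau,\tau).
\]
\end{definition}

The vector $\xi$ is a random cut of $[L]$. The variable $\theta$ is used only in the protocol, where it is the common bias of all messages outside the list.

\begin{lemma}[Closure under weak majorization]
\label{lem:closure}
The admissible vectors in $\R^L$ form a convex set that is invariant under permutations of the coordinates. A vector that is coordinatewise at most an admissible vector is admissible. Moreover, let $\mathbf a,\mathbf p\in\R^L$ be non-increasing, with
\[
a_1+\dots+a_k\le p_1+\dots+p_k\qquad\text{for all }k\in[L].
\]
If $\mathbf p$ is admissible, then so is $\mathbf a$.
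\end{lemma}

\begin{proof}
The function $\rho$ is affine and decreasing in each argument. Mixing the random pairs gives convexity, and the next two claims are immediate.

For the last claim, let $\mathcal K$ be the set of vectors that are coordinatewise at most some convex combination of permutations of $\mathbf p$. This set is closed and convex, and its members are admissible. Suppose $\mathbf a\notin\mathcal K$. A separating hyperplane gives $\omega\ge0$ such that $\langle\omega,\mathbf a\rangle$ exceeds the inner product of $\omega$ with every permutation of $\mathbf p$. Let $\omega^\downarrow$ be the non-increasing rearrangement of $\omega$. By the rearrangement inequality and summation by parts,
\[
\langle\omega,\mathbf a\rangle\le\langle\omega^\downarrow,\mathbf a\rangle\le\langle\omega^\downarrow,\mathbf p\rangle.
\]
This is a contradiction.
\end{proof}

\section{Main results}
\label{sec:results}

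\subsection{Chow vectors and cuts}

\begin{theorem}[Admissibility of Chow vectors]
\label{thm:admissible}
For every $L\ge1$, the Chow vector of every function $g\colon\{\pm1\}^L\to[-1,1]$ is admissible.
\end{theorem}

\begin{proof}
See Section~\ref{sec:major}.
\end{proof}

\begin{theorem}[Maximum cut inequality]
\label{thm:cut}
Let $G$ be a graph on $V$ with non-negative edge weights, and let $\omega$ be its vector of weighted degrees. Then
\begin{equation}
\label{eq:cut}
\MC(G)\ \ge\ \frac25\wt(V)+\frac4{15}K(\omega)
\ =\ \frac23\wt(V)-\frac{16}{15}\,\E\big[\min\{\wt(S),\wt(\overline S)\}\big].
\end{equation}
In particular, Conjecture~\ref{conj:main} holds.
\end{theorem}

\begin{proof}
See Section~\ref{sec:cut}.
\end{proof}

\subsection{One round of feedback}

\begin{theorem}[Achievability]
\label{thm:protocol}
Let $8/23\le\alpha<1$ and $0\le p<1/3-\alpha/12$. There is $R>0$ such that, for all large $n$, some $p$-resilient one-round code with $n_1=\lceil\alpha n\rceil$ has $\lceil2^{Rn}\rceil$ messages.
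\end{theorem}

\begin{proof}
See Section~\ref{sec:protocol}.
\end{proof}

The matching converse is the argument behind the upper bound of~\cite{BEKSZ25}, written for arbitrary block lengths.

\begin{theorem}[Plotkin bound with one round of feedback]
\label{thm:converse}
For every $\eta>0$ there is $M_*(\eta)$ such that every $p$-resilient one-round code with more than $M_*(\eta)$ messages satisfies
\begin{equation}
\label{eq:converse}
pn<\min\Big\{\frac{n_1}4+\frac{n_2}3,\ \frac{5n_1}{16}+\frac{3n_2}{10}\Big\}+\eta n+\frac12 .
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:converse}.
\end{proof}

\begin{corollary}
\label{cor:threshold}
We have $p_*=7/23$. Moreover, $p_*(\alpha)=1/3-\alpha/12$ for $8/23\le\alpha<1$, and $p_*(\alpha)<7/23$ for $\alpha<8/23$.
\end{corollary}

\begin{proof}
Put $\alpha=n_1/n$. The minimum in \eqref{eq:converse} is $n\min\{1/3-\alpha/12,\ 3/10+\alpha/80\}$. The first function decreases in $\alpha$, the second increases, and both equal $7/23$ at $\alpha=8/23$. Letting $n\to\infty$ and then $\eta\to0$ gives the upper bounds. Theorem~\ref{thm:protocol} gives the lower bounds.
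\end{proof}

\section{Four admissible profiles}
\label{sec:profiles}

Define four non-increasing infinite sequences:
\begin{align*}
\mathbf F&=\big(6,6,6,6,6,\ \tfrac52,\tfrac52,\tfrac52,\tfrac52,\tfrac52,\tfrac52,\ \tfrac{10}7,\tfrac{10}7,\dots\big),\\
\mathbf T&=\big(8,8,8,\ 3,3,\ \tfrac{16}{15},\tfrac{16}{15},\dots\big),\\
\mathbf W&=\big(12,\ 4,4,4,4,4,\ \tfrac{16}{15},\tfrac{16}{15},\dots\big),\\
\mathbf D&=\big(16,\ \tfrac{49}{50},\tfrac{49}{50},\dots\big).
\end{align*}
We write $F_k,T_k,W_k,D_k$ for the sums of their first $k$ entries. Note that
\begin{equation}
\label{eq:WT}
W_k\ge T_k\qquad\text{for all }k\ge6.
\end{equation}

\begin{lemma}
\label{lem:profiles}
For each of $\mathbf F,\mathbf T,\mathbf W,\mathbf D$ and every $L$, the first $L$ entries form an admissible vector.
\end{lemma}

\begin{proof}
Each profile has a \emph{head} of $h$ entries equal to $u$, a \emph{middle} of $r$ entries equal to $v$, and a \emph{tail} of entries equal to $t\ge\tau$. The middle of $\mathbf D$ is empty.

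Draw a uniform sign $\sigma$ and, independently, an integer $N$ with the law given in Table~\ref{tab:profiles}. With the function $f$ of that table, put $\theta=-f(N)\sigma$. Given $(\sigma,N)$, choose the following independently:
\begin{itemize}
\item the head signs, uniformly among the sign vectors with sum $\sigma$;
\item the middle signs, uniformly among the sign vectors with sum $-N\sigma$;
\item each tail sign, with mean $\theta$.
\end{itemize}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llcccc}
\toprule
 & & $\mathbf F$ & $\mathbf T$ & $\mathbf W$ & $\mathbf D$\\
\midrule
$(h,r)$ & & $(5,6)$ & $(3,2)$ & $(1,5)$ & $(1,0)$\\
$(u,v,t)$ & & $(6,\frac52,\frac{10}7)$ & $(8,3,\frac{16}{15})$ & $(12,4,\frac{16}{15})$ & $(16,\text{--},\frac{49}{50})$\\
values of $N$ & & $2,\ 4$ & $2,\ 0$ & $3,\ 1$ & $0$\\
their probabilities & & $\frac34,\ \frac14$ & $\frac12,\ \frac12$ & $\frac13,\ \frac23$ & $1$\\
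values of $f(N)$ & & $\frac{113}{315},\ -\frac{13}{105}$ & $\frac{29}{225},\ \frac{109}{225}$ & $-\frac3{25},\ \frac{31}{75}$ & $\frac{183}{500}$\\
\midrule
head, head & $-\frac1h$ & $-\frac15$ & $-\frac13$ & -- & --\\
head, middle & $-\frac{\E N}{hr}$ & $-\frac1{12}$ & $-\frac16$ & $-\frac13$ & --\\
middle, middle & $\frac{\E N^2-r}{r(r-1)}$ & $\frac1{30}$ & $0$ & $-\frac1{15}$ & --\\
head, tail & $-\frac{\E f(N)}h$ & $-\frac1{21}$ & $-\frac{23}{225}$ & $-\frac{53}{225}$ & $-\frac{183}{500}$\\
middle, tail & $\frac{\E[Nf(N)]}r$ & $\frac{29}{420}$ & $\frac{29}{450}$ & $\frac7{225}$ & --\\
\midrule
tail, tail & $\E f(N)^2$ & $\frac{3319}{33075}$ & $\frac{6361}{50625}$ & $\frac{2003}{16875}$ & $\frac{33489}{250000}$\\
$\rho(t,t)$ & & $\frac{11}{105}$ & $\frac{29}{225}$ & $\frac{29}{225}$ & $\frac{101}{750}$\\
\bottomrule
\end{tabular}
\caption{The four random cuts, and the correlations $\E[\xi_i\xi_j]$ for $i\ne j$.}
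\label{tab:profiles}
\end{table}

The signs within a block are exchangeable. So the correlations are given by the formulas in the second column of the table. The five rows from ``head, head'' to ``middle, tail'' are exactly $\rho(u,u)$, $\rho(u,v)$, $\rho(v,v)$, $\rho(u,t)$ and $\rho(v,t)$. The tail correlations are below $\rho(t,t)$, since
\[
\tfrac{3319}{33075}<0.101<\tfrac{11}{105},\qquad
\tfrac{2003}{16875}<\tfrac{6361}{50625}<0.126<\tfrac{29}{225},\qquad
\tfrac{33489}{250000}<0.134<\tfrac{101}{750}.
\]
This proves the first condition of Definition~\ref{def:adm}.

Next, $\E[\xi_i\theta]$ equals the correlation of $\xi_i$ with a tail sign other than $\xi_i$. It is therefore at most $\rho(p_i,t)\le\rho(p_i,\tau)$, where $p_i$ is the $i$-th entry of the profile. Finally, $\E[\theta^2]=\E f(N)^2\le\rho(t,t)\le\rho(\tau,\tau)$. Keeping the first $L$ signs completes the proof.
\end{proof}

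\section{Estimates for weighted plurality}
\label{sec:estimates}

This section bounds $K(\omega)$ when $\omega$ has at most two entries different from $1$. We use two elementary identities.

First, an integer-valued random variable $X$ and an independent uniform sign $\eps$ satisfy $\E|X+\eps|=\E|X|+\Pr[X=0]$. Hence for integers $c$,
\begin{equation}
\label{eq:step}
m_0(c)=|c|,\qquad m_{n+1}(c)=m_n(c)+b_n(c).
\end{equation}
Here $b_n(c)=0$ unless $n\equiv c\pmod2$. Also, $m_n$ is affine between consecutive integers. Every numerical value below is obtained from these facts.

Second, for $n\ge|x|$ and $n\equiv x\pmod 2$,
\begin{equation}
\label{eq:ratio}
\frac{b_{n+2}(x)}{b_n(x)}=\frac{(n+1)(n+2)}{(n+2)^2-x^2}.
\end{equation}
This ratio is at most $1$ exactly when $n+2\ge x^2$.

\begin{lemma}
\label{lem:estimates}
Let $k\ge6$.
\begin{enumerate}
\item[(a)] $16m_k(0)\le F_k$.
\item[(b)] There is $c\ge1$ such that
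\[
16m_{k-1}(c)\le\min\{F_k+6(c-1),\ W_k+12(c-1)\}.
\]
\item[(c)] There is $c\ge1$ such that
\[
8m_{k-2}(0)+8m_{k-2}(2c)\le\min\{F_k+12(c-1),\ T_k+16(c-1)\}.
\]
\item[(d)] $16m_{k-1}(4)\le\min\{W_k+36,\ D_k+48\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that two consecutive tail entries of $\mathbf F$ sum to $20/7$, and those of $\mathbf T$ or $\mathbf W$ sum to $32/15$.

\medskip\noindent\emph{Part (a).}
For even $k$ we have $m_k(0)=m_{k-1}(0)$. So it suffices to treat odd $k\ge5$. For $k=5,7,9$ the left side is $30$, $35$, $39.375$, and $F_k$ is $30$, $35$, $40$.

For odd $k\ge11$, replacing $k$ by $k+2$ adds $16b_{k+1}(0)$ to the left side and $20/7$ to the right side. The first increment decreases with $k$, and
\[
16b_{18}(0)>2.96>\tfrac{20}7>2.82>16b_{20}(0).
\]
Thus $16m_k(0)-F_k$ is largest at $k=19$. There $16m_{19}(0)<56.39$ and $F_{19}=395/7>56.42$.

\medskip\noindent\emph{Part (b).}
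Table~\ref{tab:b} covers $k\le17$.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}
\toprule
$k$ & $c$ & $16m_{k-1}(c)$ & $F_k+6(c-1)$ & $W_k+12(c-1)$\\
\midrule
6 & $1$ & 30.00 & 32.50 & 32.00\\
7 & $3/2$ & 37.50 & 38.00 & 39.06\\
8 & $3/2$ & 39.38 & 40.50 & 40.13\\
9 & $2$ & 43.75 & 46.00 & 47.20\\
10 & $2$ & 47.25 & 48.50 & 48.26\\
11 & $2$ & 47.25 & 51.00 & 49.33\\
12 & $5/2$ & 54.15 & 55.42 & 56.40\\
13 & $5/2$ & 55.43 & 56.85 & 57.46\\
14 & $5/2$ & 56.98 & 58.28 & 58.53\\
15 & $5/2$ & 58.24 & 59.71 & 59.60\\
16 & $3$ & 62.85 & 64.14 & 66.66\\
17 & $3$ & 65.29 & 65.57 & 67.73\\
\bottomrule
\end{tabular}
\caption{Initial cases of part (b). The third column is rounded up and the last two are rounded down.}
\label{tab:b}
\end{table}

For $k\ge17$ take $c=3$. If $k$ is odd, the left side has the same value at $k$ and $k+1$. So it suffices to treat odd $k$. Replacing $k$ by $k+2$ adds $16b_k(3)$, which is non-increasing for $k\ge7$ by \eqref{eq:ratio}. We have
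\[
16b_{17}(3)=16\cdot\frac{19448}{2^{17}}<2.38,\qquad
16b_{25}(3)=16\cdot\frac{4457400}{2^{25}}<2.13<\frac{32}{15}.
\]
Since $2.38<20/7$, the bound involving $F_k$ persists. The bound involving $W_k$ holds at $k=17$ with a gap above $2.4$. This gap shrinks by less than $1/4$ in each of the four steps from $k=17$ to $k=25$, and it grows afterwards.

\medskip\noindent\emph{Part (c).}
Table~\ref{tab:c} covers $k\le11$ and $k=13,15,17$.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccc}
\toprule
$k$ & $c$ & $8m_{k-2}(0)+8m_{k-2}(2c)$ & $F_k+12(c-1)$ & $T_k+16(c-1)$\\
\midrule
6 & $3/2$ & 37.00 & 38.50 & 39.06\\
7 & $3/2$ & 40.00 & 41.00 & 40.13\\
8 & $2$ & 47.50 & 49.50 & 49.20\\
9 & $5/2$ & 57.75 & 58.00 & 58.26\\
10 & $5/2$ & 58.19 & 60.50 & 59.33\\
11 & $3$ & 68.07 & 69.00 & 68.40\\
13 & $3$ & 70.39 & 71.85 & 70.53\\
15 & $3$ & 72.62 & 74.71 & 72.66\\
17 & $3$ & 74.79 & 77.57 & 74.80\\
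\bottomrule
\end{tabular}
\caption{Initial cases of part (c). The third column is rounded up and the last two are rounded down.}
\label{tab:c}
\end{table}

For $k\ge11$ take $c=3$. Again the left side has the same value at an odd $k$ and at $k+1$, so it suffices to treat odd $k$. Replacing $k$ by $k+2$ adds $8u_{k-1}$, where $u_n=b_n(0)+b_n(6)$. For instance, the value at $k=17$ is
\[
\frac{1089}{16}+8\Big(\frac{297}{2^{10}}+\frac{1144}{2^{12}}+\frac{4433}{2^{14}}\Big)=74.7817\ldots
\]
It remains to show that $8u_n\le32/15$ for all even $n\ge16$. We have
\[
u_{16}=\frac{17238}{2^{16}}<\frac4{15},\qquad u_{18}=\frac{67184}{2^{18}}<\frac4{15}.
\]
By \eqref{eq:ratio},
\[
u_{n+2}-u_n=-\frac{b_n(0)}{n+2}+\frac{34-n}{(n+2)^2-36}\,b_n(6).
\]
For $n\ge18$ we have $(34-n)(n+2)\le(n+2)^2-36$. Since $b_n(6)\le b_n(0)$, it follows that $u_{n+2}\le u_n$.

\medskip\noindent\emph{Part (d).}
By \eqref{eq:ratio}, the largest value of $b_n(4)$ is $b_{14}(4)=2002/2^{14}$, and $16b_{14}(4)<1.96$. The number of even $n$ with $4\le n\le k-2$ is at most $(k-4)/2$. So \eqref{eq:step} gives
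\[
16m_{k-1}(4)\le64+0.98(k-4).
\]
This is below $D_k+48=64+0.98(k-1)$. It is also below $W_k+36=68+\frac{16}{15}(k-6)$.
\end{proof}

\section{Admissibility of Chow vectors: proof of Theorem~\ref{thm:admissible}}
\label{sec:major}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Let $\mathbf a$ be the Chow vector of $g$. Adding variables on which $g$ does not depend, we may assume $L\ge5$. Negating or permuting the variables of $g$ negates or permutes the entries of $\mathbf a$. By Lemma~\ref{lem:closure} we may therefore assume
\[
a_1\ge a_2\ge\dots\ge a_L\ge0.
\]
Put $A_k=a_1+\dots+a_k$. A convex combination of the four profiles is non-increasing, and its first $L$ entries are admissible by Lemmas~\ref{lem:closure} and~\ref{lem:profiles}. So, by Lemma~\ref{lem:closure}, it suffices to find such a combination whose partial sums $P_k$ satisfy $A_k\le P_k$ for all $k\in[L]$.

We first record consequences of \eqref{eq:dual}. The weights $(1,1)$, $(1,1,1,1)$ and $(\frac32,1,1,1,1)$ give
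\begin{equation}
\label{eq:small}
A_2\le16,\qquad A_4\le24,\qquad A_5+\tfrac12A_1\le33,
\end{equation}
and the weights $(1,1,1,1,1)$ give $A_5\le30$. For $k\ge2$ and real $c$, the length-$k$ weights $(1,\dots,1)$, $(c,1,\dots,1)$ and $(c,c,1,\dots,1)$ give
\begin{align}
A_k&\le16m_k(0),\label{eq:zero}\\
A_k+(c-1)A_1&\le16m_{k-1}(c),\label{eq:one}\\
A_k+(c-1)A_2&\le8m_{k-2}(0)+8m_{k-2}(2c).\label{eq:two}
\end{align}

\paragraph{Case $A_1\ge12$.}
Write $A_1=12+4\mu$, where $\mu\in[0,1]$, and use the mixture $(1-\mu)\mathbf W+\mu\mathbf D$.

For $j\ge2$ we have $a_j\le a_2\le16-A_1=4(1-\mu)$. So for $k\le5$,
\[
A_k\le12+4\mu+4(1-\mu)(k-1)=(1-\mu)W_k+16\mu\le P_k.
\]
For $k\ge6$, use \eqref{eq:one} with $c=4$ and Lemma~\ref{lem:estimates}(d):
\[
A_k\le16m_{k-1}(4)-3A_1\le(1-\mu)(W_k+36)+\mu(D_k+48)-36-12\mu=P_k.
\]

\paragraph{Case $A_1<12$.}
Define
\[
\lambda=\max\Big\{0,\ \frac{A_1-6}6,\ \frac{A_2-12}4\Big\},\qquad
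\nu=\max\Big\{0,\ \frac{A_1-6-2\lambda}4\Big\}.
\]
Then $\lambda\le1$ by \eqref{eq:small}, and $\nu\le\lambda$ because $A_1-6\le6\lambda$. We use the mixture
\[
(1-\lambda)\mathbf F+(\lambda-\nu)\mathbf T+\nu\mathbf W.
\]
Its first partial sums satisfy
\[
P_1=6+2\lambda+4\nu,\quad P_2=12+4\lambda,\quad P_3=18+6\lambda-4\nu,\quad P_4\ge24,\quad P_5=30-2\nu.
\]
The inequalities $A_1\le P_1$ and $A_2\le P_2$ hold by the choice of $\nu$ and $\lambda$. The inequality $A_4\le P_4$ is part of \eqref{eq:small}.

Next consider $k=3$ and $k=5$. If $\nu=0$, then $A_3\le\frac32A_2\le18+6\lambda=P_3$ and $A_5\le30=P_5$. If $\nu>0$, then $4\nu=A_1-6-2\lambda$. Using $a_3\le a_2$ and \eqref{eq:small}, we get
\[
A_3\le2A_2-A_1\le24+8\lambda-A_1=P_3,\qquad
A_5\le30-\frac{A_1-6}2\le30-2\nu=P_5.
\]

Finally let $k\ge6$. One of the following three situations occurs.
\begin{itemize}
\item \emph{$\lambda=0$.} Then $\nu=0$ and $P_k=F_k$. The bound follows from \eqref{eq:zero} and Lemma~\ref{lem:estimates}(a).

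\item \emph{$A_1=6+6\lambda$.} Then $\nu=\lambda$ and $P_k=(1-\lambda)F_k+\lambda W_k$. Take $c$ from Lemma~\ref{lem:estimates}(b). By \eqref{eq:one},
\[
A_k\le(1-\lambda)\big(F_k+6(c-1)\big)+\lambda\big(W_k+12(c-1)\big)-(c-1)(6+6\lambda)=P_k.
\]

\item \emph{$A_2=12+4\lambda$.} By \eqref{eq:WT} we have $P_k\ge(1-\lambda)F_k+\lambda T_k$. Take $c$ from Lemma~\ref{lem:estimates}(c). By \eqref{eq:two},
\begin{align*}
A_k&\le(1-\lambda)\big(F_k+12(c-1)\big)+\lambda\big(T_k+16(c-1)\big)-(c-1)(12+4\lambda)\\
&=(1-\lambda)F_k+\lambda T_k\le P_k.
\end{align*}
\end{itemize}
This completes the proof.
\end{proof}

\section{The maximum cut inequality: proof of Theorem~\ref{thm:cut}}
\label{sec:cut}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $V=[L]$ and let $w_{ij}$ be the edge weights, so that $\omega_i=\sum_{j\ne i}w_{ij}$. Take the weighted plurality function $g(\eps)=\sgn(\sum_i\omega_i\eps_i)$, with $\sgn(0)=0$. Its Chow vector $\mathbf a$ satisfies $\sum_i\omega_ia_i=16K(\omega)$.

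By Theorem~\ref{thm:admissible}, there is a random cut $\xi$ that separates each pair $i\ne j$ with probability
\[
\frac{1-\E[\xi_i\xi_j]}2\ \ge\ \frac{24+a_i+a_j}{60}.
\]
The maximum cut is at least the expected weight of this cut. Hence
\[
\MC(G)\ge\sum_{i<j}w_{ij}\,\frac{24+a_i+a_j}{60}
=\frac25\wt(V)+\frac1{60}\sum_i\omega_ia_i
=\frac25\wt(V)+\frac4{15}K(\omega).
\]

It remains to prove the identity in \eqref{eq:cut}. Put $S=\{i:\eps_i=1\}$. Then
\[
\sum_i\omega_i\eps_i=\sum_{i<j}w_{ij}(\eps_i+\eps_j)=2\big(\wt(S)-\wt(\overline S)\big).
\]
Use $|x-y|=x+y-2\min\{x,y\}$ and $\E[\wt(S)+\wt(\overline S)]=\frac12\wt(V)$. This gives
\[
K(\omega)=\wt(V)-4\,\E\big[\min\{\wt(S),\wt(\overline S)\}\big],
\]
and the identity follows.
\end{proof}

\begin{remark}
With unit edge weights, both sides of \eqref{eq:cut} equal $2$ for $K_3$ and $6$ for $K_5$. For $K_7$ they are $12$ and $11.9$.
\end{remark}

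\section{Codes of positive rate: proof of Theorem~\ref{thm:protocol}}
\label{sec:protocol}

\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Put
\[
L=400,\qquad \delta=\tfrac12\big(\tfrac13-\tfrac\alpha{12}-p\big),\qquad M=\lceil2^{Rn}\rceil,
\]
where $R>0$ is small in terms of $\alpha$ and $\delta$. Let $n$ be large. Both $n_1=\lceil\alpha n\rceil$ and $n_2=n-n_1$ are linear in $n$.

\textbf{The first block} is a random code. Choose $\mathbf x_1,\dots,\mathbf x_M\in\{\pm1\}^{n_1}$ independently and uniformly. We require that, for any $L$ distinct messages, each pattern in $\{\pm1\}^L$ appears in a fraction $(1\pm\delta)2^{-L}$ of the coordinates. By Hoeffding's inequality, this fails with probability at most
\[
M^L\,2^{L+1}\exp(-2\delta^24^{-L}n_1).
\]
For small $R$ this is less than $1$, so we may fix a code with the required property.

Now fix a received word $\mathbf y\in\{\pm1\}^{n_1}$, and define
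\[
c_s=\frac{16}{n_1}\langle\mathbf x_s,\mathbf y\rangle,\qquad\text{so that}\qquad
\dH(\mathbf x_s,\mathbf y)=n_1\Big(\frac12-\frac{c_s}{32}\Big).
\]
Any two codewords are at distance at least $(1-\delta)n_1/2$. By the triangle inequality,
\begin{equation}
\label{eq:pair}
c_s+c_{s'}\le16+16\delta\qquad(s\ne s').
\end{equation}

Relabel the messages so that $c_1\ge c_2\ge\dots\ge c_M$. For $\mathbf e\in\{\pm1\}^L$, let $g(\mathbf e)$ be the average of $\mathbf y$ over the coordinates where $(\mathbf x_1,\dots,\mathbf x_L)$ shows the pattern $\mathbf e$. Let $(a_1,\dots,a_L)$ be the Chow vector of $g$. The pattern frequencies give $|c_s-a_s|\le16\delta$ for $s\le L$.

For $s>L$ put $a_s=\tau$. By \eqref{eq:dual}, $a_1+\dots+a_L\le16\,\E|S_L|\le16\sqrt L$. So for $s>L$,
\[
c_s\le\frac{c_1+\dots+c_L}L\le\frac{16}{\sqrt L}+16\delta=0.8+16\delta\le a_s+16\delta.
\]
We have shown that
\begin{equation}
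\label{eq:ca}
c_s\le a_s+16\delta\qquad\text{for all }s\in[M].
\end{equation}

\textbf{The second block} is sampled from Theorem~\ref{thm:admissible}. Let $(\xi,\theta)$ witness the admissibility of $(a_1,\dots,a_L)$. Extend $\xi$ to $M$ signs by drawing $\xi_{L+1},\dots,\xi_M$ independently with mean $\theta$, given $(\xi_1,\dots,\xi_L,\theta)$. The three conditions of Definition~\ref{def:adm} say exactly that
\[
\E[\xi_s\xi_{s'}]\le\rho(a_s,a_{s'})\qquad\text{for all distinct }s,s'\in[M].
\]
Take $n_2$ independent copies of this vector as the columns of an $M\times n_2$ array, and let $\mathbf z_s(\mathbf y)$ be its $s$-th row. By Hoeffding's inequality, a given pair $s\ne s'$ violates
\begin{equation}
\label{eq:second}
\dH\big(\mathbf z_s(\mathbf y),\mathbf z_{s'}(\mathbf y)\big)\ge n_2\Big(\frac{24+a_s+a_{s'}}{60}-\frac\delta2\Big)
\end{equation}
with probability at most $\exp(-\delta^2n_2/2)$. For small $R$, a union bound shows that some array satisfies \eqref{eq:second} for all pairs. Fix one such array for each $\mathbf y$.

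\textbf{Resilience} follows by adding the two blocks. Let $s\ne s'$, and write $c=c_s+c_{s'}$ and
\[
\Sigma=\dH(\mathbf x_s,\mathbf y)+\dH(\mathbf x_{s'},\mathbf y)+\dH\big(\mathbf z_s(\mathbf y),\mathbf z_{s'}(\mathbf y)\big).
\]
By \eqref{eq:ca} and \eqref{eq:second},
\[
\Sigma\ge n_1+\frac{2n_2}5-c\Big(\frac{n_1}{32}-\frac{n_2}{60}\Big)-\frac{31}{30}\delta n_2.
\]
The bracket is non-negative because $n_1\ge8n/23$. So \eqref{eq:pair} gives
\[
\Sigma\ge\frac{n_1}2+\frac{2n_2}3-2\delta n
\ge2n\Big(\frac13-\frac\alpha{12}-\delta\Big)-\frac16
=2pn+2\delta n-\frac16>2pn.
\]
If both $s$ and $s'$ were within $pn$ errors of some $(\mathbf y,\mathbf y')$, the triangle inequality in the second block would give $\Sigma\le2pn$. Hence the code is $p$-resilient.
\end{proof}

\section{Plotkin bound with one round of feedback: proof of Theorem~\ref{thm:converse}}
\label{sec:converse}

We use the Plotkin bound for binary list-decoding. It is due to Blinovsky~\cite{Bli86}; see also~\cite{ABP19}, and~\cite{RYZ22} for all alphabets.

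\begin{theorem}[\cite{Bli86,RYZ22}]
\label{thm:listplotkin}
Let $L=2j+1\ge3$ and $p_L=\frac12-\binom{2j}{j}2^{-2j-1}$. For every $\eta>0$ there is $B(L,\eta)$, independent of $n$, with the following property. Every subset of $\{\pm1\}^n$ with more than $B(L,\eta)$ elements has $L$ elements in a common Hamming ball of radius $(p_L+\eta)n$.
\end{theorem}

In particular $p_3=1/4$ and $p_5=5/16$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $M_*(\eta)=4\max\{B(3,\eta),B(5,\eta)\}$, and let $L\in\{3,5\}$. Either $L$ messages have the same first block, or there are more than $B(L,\eta)$ distinct first blocks. In both cases, some $\mathbf y$ is within distance $(p_L+\eta)n_1$ of the first blocks of $L$ messages.

Consider the words $\mathbf z_s(\mathbf y)$ of these $L$ messages. In each coordinate, at most $(L^2-1)/4$ of the $\binom L2$ pairs disagree. So two of the words are at distance at most $\frac{L+1}{2L}n_2$. Some $\mathbf y'$ is then within distance $\frac{L+1}{4L}n_2+\frac12$ of both. Since the code is $p$-resilient,
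\[
pn<(p_L+\eta)n_1+\frac{L+1}{4L}\,n_2+\frac12.
\]
The cases $L=3$ and $L=5$ together give \eqref{eq:converse}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We proved the maximum cut conjecture of~\cite{BEKSZ25}, and with it that one round of feedback raises the zero-rate threshold of binary codes from $1/4$ to exactly $7/23$. The optimal codes ask for feedback after a fraction $8/23$ of the transmission.

Several questions are not addressed here. We have not determined $p_*(\alpha)$ for $\alpha<8/23$. The argument of Section~\ref{sec:converse} gives an upper bound for every odd list size, and it is natural to ask whether the best of these bounds is always attained. The exact threshold for two or more rounds is also left open. Finally, the rate given by Theorem~\ref{thm:protocol} is very small and our codes are not explicit. It would be interesting to approach $7/23$ with efficient encoding and decoding.

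\end{document}
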